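\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{A short proof that triangles span the cycle space\\ of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeMarco, Hamm and Kahn proved that, for any $p$, it is unlikely that
the triangles of $G_{n,p}$ cover its edges without spanning its cycle
space. We give a short proof of this, using only linear algebra and the
inequalities of Markov, Chebyshev and Chernoff. A dimension count
replaces the stability arguments of the original. With minor changes
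the proof also works over the integers.
\end{abstract}

\section{Introduction}\label{Intro}

The aim of this paper is a simple proof of the theorem of DeMarco, Hamm
and Kahn \cite{DHK} on the triangle space of a random graph
(Theorem~\ref{main} below). We first recall the setting.

Graphs have vertex set $V=[n]$ and are identified with their edge sets.
The subgraphs of a graph $G$, with symmetric difference as addition,
form its \emph{edge space} $\cE(G)=(\ZZ/2)^G$, on which we have the
bilinear form $\langle F,H\rangle=|F\cap H| \bmod 2$. The cycles of $G$
span the \emph{cycle space} $\cC(G)$, and its triangles span the
\emph{triangle space} $\cT(G)\sub\cC(G)$. For $X\sub V$, the \emph{cut}
$\nabla(X)$ is the set of edges of $G$ with exactly one end in $X$. The
cuts are the members of $\cC^\perp(G)$ (see \cite[Sec.~1.9]{Diestel}),
so $\cT(G)=\cC(G)$ if and only if every $F\in\cT^\perp(G)$ is a cut.

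From now on $G=G_{n,p}$. The quotient $\cC(G)/\cT(G)$ is the first
mod~2 homology group of the clique complex $X(G)$, and interest in it
comes from the following conjecture of Kahle (see \cite{DHK}), who
proved its rational case \cite{Kahle}.

\begin{conj}\label{conj}
Fix $k\geq 1$ and $\varepsilon>0$, and let $\Gamma$ be $\ZZ$ or a field.
Then $H_k(X(G),\Gamma)=0$ w.h.p.\ whenever
$p>(1+\varepsilon)[(1+k/2)\log n/n]^{1/(k+1)}$.
\end{conj}

\noindent
The case $k=1$, $\Gamma=\ZZ/2$ was settled in \cite{DHK}:

\begin{thm}\label{threshold}
For fixed $C>\sqrt{3/2}$ and $p>C\sqrt{\log n/n}$, w.h.p.\
$\cT(G)=\cC(G)$.
\end{thm}

\noindent
This follows from the main result of that paper, which is what we will
reprove. Let $Q$ be the event that each edge of $G$ lies in a triangle.

\begin{thm}\label{main}
As $n\to\infty$,
\[
\max_p\,\Pr\bigl(Q\wedge[\cT(G)\neq\cC(G)]\bigr)\to 0.
\]
\end{thm}

The two proofs in \cite{DHK} consider a smallest
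$F\in\cT^\perp(G)\sm\cC^\perp(G)$ and split according to its size. If
$|F|<(1-\eta)n^2p/4$, both use a count of triangles that rests on a
three-way classification of the vertices and on a series of
edge-distribution estimates in $G$ and its neighborhoods. For larger
$F$, the first proof uses the stability theorem of Kohayakawa,
\L uczak and R\"odl \cite{KLR} for triangle-free subgraphs of $G$. The
second combines a dense stability lemma, Janson's inequality, and a
union bound over the traces of $F$ on a sparse subgraph.

Theorem~\ref{main} was later extended to longer odd cycles by Baron and
Kahn \cite{BK}, and to strictly 2-balanced graphs by Dubroff and Kahn
\cite{DK}. Recently Mehta \cite{Mehta} showed, using spectral estimates
and Garland's method among other things, that w.h.p.\
$H_1(X(G),\ZZ)=0$ when $np^2\geq n^c$ for a fixed $c>0$. That range
does not include the threshold.

The proof given here needs no stability result, Janson inequality or
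eigenvalue estimate. It does not enumerate the possible $F$'s or
distinguish them by size. After exposing about one percent of the edges
of $G$, we find a \emph{single} graph $L$, with $o(n^2)$ edges, that
contains every $F\in\cT^\perp(G)$ up to addition of a cut. This is a
first moment calculation. The remaining edges are independent of $L$,
so two crude union bounds are enough to finish.

Several of the ingredients have been used before. Recovering $F$ from
two-edge paths in a sparse random subgraph is the starting point of the
second proof in \cite{DHK}. Using a dimension count to show that most
triples bound is due, for the Linial--Meshulam complex, to Hoffman,
Kahle and Paquette \cite{HKP} and to \L uczak and Peled \cite{LP};
Mehta \cite{Mehta} applies the idea to $H_2$ of clique complexes. Our
count is a variant, for overlapping triangles, of the sampling lemma of
Clarkson \cite{Clarkson} and G\"artner and Welzl \cite{GW}. Coning from
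a well-chosen vertex is the usual proof of coboundary expansion for the
simplex (see \cite{MW}). Finally, the plan of Section~\ref{PL2}, to
repair exceptional vertices using large components of their links and
then rule out adjacent exceptional edges, has a counterpart in
\cite{LP}. What is new is the dimension count for triangles of a random
graph in Section~\ref{PL1}, and the use of an $L$ that is fixed in
advance.

Section~\ref{Prelim} has the standard preliminaries, including the
treatment of small $p$. The two main lemmas are stated in
Section~\ref{Lemmas} and proved in Sections~\ref{PL1} and~\ref{PL2},
and Section~\ref{PT} deduces the theorems. Section~\ref{Coda}, which is
not needed for Theorem~\ref{main}, passes to integer coefficients and so
gives Conjecture~\ref{conj} for $k=1$.

\medskip\noindent
\emph{Usage.}
We write $N_H(x)$ and $d_H(x)$ for neighborhood and degree in a graph
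$H$, and $H[X]$ for the subgraph induced by $X$. A triple $xyz$ is
identified with the corresponding triangle of $K_n$. Logarithms are
natural, $n$ is assumed large, and \emph{w.h.p.} means with probability
tending to 1 as $n\to\infty$.

\section{Preliminaries}\label{Prelim}

Let $\xi$ be binomial with mean $\mu$. Chernoff's inequality
\cite[Theorem 2.1]{JLR} says that for $t\geq0$,
\[
\Pr(\xi\geq\mu+t)\leq \exp\Bigl[-\frac{t^2}{2(\mu+t/3)}\Bigr],
\qquad
\Pr(\xi\leq\mu-t)\leq \exp\Bigl[-\frac{t^2}{2\mu}\Bigr].
\]
Also, by Markov's inequality,
\begin{equation}\label{tail}
\Pr(\xi\leq k)\leq 10^k\,\E\,10^{-\xi}\leq 10^k e^{-0.9\mu}.
\end{equation}

Small $p$ is handled, as in \cite{DHK}, by the second moment method.

\begin{prop}\label{small}
If $p\leq n^{-3/2}$, then w.h.p.\ $G$ is a forest. If
$n^{-3/2}<p<1.2\sqrt{\log n/n}$, then w.h.p.\ $Q$ fails.
\end{prop}

\begin{proof}
In the first case the expected number of cycles is at most
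$\sum_{k\geq3}(np)^k=o(1)$. In the second, note that $np^3\to0$, and
let $Y$ count the edges of $G$ in no triangle. A given pair is counted
with probability $\rho=p(1-p^2)^{n-2}\sim pe^{-np^2}$. So
$\E Y=\binom n2\rho\to\infty$: it is $\Omega(n^{1/2})$ if
$p\leq n^{-1/2}$, and $\Omega(n^{3/2-1.44})$ otherwise. Considering the
vertices outside two distinct pairs, we see that both pairs are counted
with probability at most $p^2(1-2p^2+p^3)^{n-4}\sim\rho^2$. Thus
$\E Y^2\leq\E Y+(1+o(1))(\E Y)^2$, and Chebyshev's inequality gives
$Y>0$ w.h.p.
\end{proof}

\section{Main lemmas}\label{Lemmas}

In Sections~\ref{Lemmas}--\ref{PL2} we assume
\begin{equation}\label{range}
p\geq1.2\sqrt{\log n/n}.
\end{equation}
We generate $G$ as $G_0\cup G_1\cup G_2$, where the $G_i$ are
independent random graphs with respective edge probabilities
\[
p_0=p(\log n)^{-1/4},\qquad p_1=p/100 \qquad\text{and}\qquad q,
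\]
with $q$ defined by $(1-p_0)(1-p_1)(1-q)=1-p$. Then
$q\geq p-p_0-p_1\geq0.98p$, so
\begin{equation}\label{q}
nq^2\geq1.38\log n.
\end{equation}
All we need of $p_0$ is that $np_0^2\to\infty$ and $p_0=o(p)$.

\begin{lemma}\label{L1}
There is a graph $L\sub K_n$, determined by $(G_0,G_1)$ and with
$\E|L|=o(n^2)$, such that for each $F\in\cT^\perp(G)$ there is a cut
$\Pi$ of $G$ with $F+\Pi\sub L$.
\end{lemma}

\begin{lemma}\label{L2}
Let $L\sub K_n$ be determined by $(G_0,G_1)$, with $\E|L|=o(n^2)$. Then
w.h.p., for each $F\in\cT^\perp(G)$ contained in $L$ there is a cut
$\Pi$ of $G$ such that no edge of $F+\Pi$ lies in a triangle of $G$.
\end{lemma}

\section{Proof of Lemma~\ref{L1}}\label{PL1}

Call a pair $xy$ \emph{covered} if $G_0$ contains a two-edge path from
$x$ to $y$, and in this case let $P_{xy}$ be the one with smallest middle
vertex. Call a triple $T=xyz$ \emph{covered} if its three pairs are, and
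then set
\[
h(T)=P_{xy}+P_{yz}+P_{zx}\in\cE(G_0).
\]
If a covered pair $xy$ is an edge of $G$, then $xy+P_{xy}$ is a triangle
of $G$. So if a covered triple $T$ is a triangle of $G$, then
\begin{equation}\label{hT}
h(T)=T+(xy+P_{xy})+(yz+P_{yz})+(zx+P_{zx})\in\cT(G).
\end{equation}

Say a covered triple $T$ is \emph{good} if $h(T)$ is in the span of
\[
\{h(T'):\ T'\text{ is a covered triangle of $G_1$ sharing no edge with }T\},
\]
and \emph{bad} otherwise. By \eqref{hT}, $h(T)\in\cT(G)$ for every good
$T$, whether or not $T$ is a triangle of $G$. The main point is that
almost all triples are good.

The expected number of uncovered triples is at most
$n^3(1-p_0^2)^{n-2}=o(n^3)$. To count the bad ones, notice that the
event $\{T\text{ is bad}\}$ depends only on $G_0$ and $G_1\sm T$, so it
is independent of $\{T\sub G_1\}$. Hence
\begin{equation}\label{swap}
\E\,|\{\text{bad triples}\}|
=p_1^{-3}\,\E\,|\{\text{bad triangles of }G_1\}|.
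\end{equation}
Now choose covered triangles $T_1,\ldots,T_k$ of $G_1$ whose images
under $h$ are a basis for the span of the images of all covered
triangles of $G_1$. Then
\begin{equation}\label{dim}
k\leq\dim\cE(G_0)=|G_0|,
\end{equation}
and, by the definition of ``bad,'' \emph{every bad triangle of $G_1$
shares an edge with some $T_i$}. So $G_1$ has at most $3|G_0|D$ bad
triangles, where $D$ is the largest number of common $G_1$-neighbors of
two vertices. By Chernoff's inequality
$\Pr(D>4np^2)\leq n^2e^{-3np^2}\leq 1/n$, whence $\E D=O(np^2)$. As
$G_0$ and $D$ are independent, the right side of \eqref{swap} is
\[
O(p^{-3}\cdot n^2p_0\cdot np^2)=O(n^3p_0/p)=o(n^3).
\]

Thus the number $B$ of triples that are uncovered or bad has
$\E B=o(n^3)$. Let $r$ be the first vertex lying in at most $3B/n$ of
them, and put
\[
L=\{xy:\ r\in\{x,y\}\text{, or $rxy$ is uncovered or bad}\}.
\]
Then $L$ is determined by $(G_0,G_1)$, and
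$\E|L|\leq n+3\E B/n=o(n^2)$.

Finally, given $F\in\cT^\perp(G)$, let $X$ be the set of $x\neq r$ for
which $rx$ is covered and $\langle F,P_{rx}\rangle=1$. If $xy\in G\sm L$,
then $rxy$ is good, so
\[
xy+P_{rx}+P_{ry}=(xy+P_{xy})+h(rxy)\in\cT(G).
\]
Pairing this with $F$ shows that $xy\in F$ if and only if exactly one of
$x,y$ is in $X$. That is, $F+\nabla(X)\sub L$. \qed

\section{Proof of Lemma~\ref{L2}}\label{PL2}

By Markov's inequality, w.h.p.\ $|L|\leq n^2/20000$. Replacing $L$ by
$\emptyset$ when this fails, we may assume it always holds. Let
\[
S=\{v:d_L(v)\geq n/100\}\qquad\text{and}\qquad W=V\sm S,
\]
so that $|S|\leq n/100$. For each vertex $v$ set
\[
W_v=\begin{cases}W&\text{if }v\in S,\\
W\sm(N_L(v)\cup\{v\})&\text{if }v\in W,\end{cases}
\qquad\qquad U_v=N_{G_2}(v)\cap W_v.
\]
We will check below that w.h.p.\ the following both hold.
\begin{itemize}
\item[(a)] If $v\in S$, $A\sub U_v$ and $20<|A|\leq|U_v|/2$, then some
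edge of $G\sm L$ joins $A$ to $U_v\sm A$.
\item[(b)] If $uvw$ is a triangle of $G$, then
$|U_u\cap(U_v\cup U_w)|>60$.
\end{itemize}

Assume (a) and (b), let $F\in\cT^\perp(G)$ be contained in $L$, and
write $A_v=N_F(v)\cap U_v$. Then $A_v=\emptyset$ for $v\in W$. For
$v\in S$, adding $\nabla(\{v\})$ to $F$ replaces $A_v$ by $U_v\sm A_v$,
and changes neither $F[W]$ nor any other $A_u$. So after adding a cut to
$F$ we may assume that $|A_v|\leq|U_v|/2$ for all $v\in S$, while still
$F[W]\sub L$.

If $v\in S$ and $xy\in G$ joins $A_v$ to $U_v\sm A_v$, then, since $F$
meets the triangle $vxy$ evenly, $xy\in F[W]\sub L$. Thus (a) gives
\begin{equation}\label{twenty}
|A_v|\leq20\quad\text{for every }v\in V.
\end{equation}
Suppose now that some triangle $uvw$ of $G$ meets $F$. It then has two
edges in $F$, say $uv$ and $uw$. By (b) and \eqref{twenty} there is a
$z\in U_u\cap(U_v\cup U_w)$ outside $A_u\cup A_v\cup A_w$, say with
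$z\in U_v$. But then $uvz$ is a triangle of $G$ with exactly one edge in
$F$, which is impossible. It remains to verify (a) and (b).

\medskip\noindent
\emph{Proof of} (a).
Condition on $(G_0,G_1)$ and fix $v\in S$. Then $U_v$ contains each
vertex of $W$ independently with probability $q$. By Chernoff's
inequality, with probability $1-O(ne^{-\Omega(nq)})=1-o(1/n)$,
\begin{equation}\label{Uv}
0.9nq\leq|U_v|\leq2nq
\qquad\text{and}\qquad
|N_L(x)\cap U_v|\leq0.05nq\quad\forall x\in W.
\end{equation}
Condition on such a $U_v$; this reveals nothing about $G_2[W]$. If
$A\sub U_v$ has size $a\leq|U_v|/2$, then at least $0.4anq$ of the pairs
joining $A$ to $U_v\sm A$ are outside $L$. So (a) fails at $v$ with
probability at most
\[
\sum_{a>20}\bigl(2nq\,e^{-0.4nq^2}\bigr)^a
\leq\sum_{a\geq21}n^{-0.05a}=o(1/n).
\]
Here we used \eqref{q}: with $\lambda=nq^2\geq1.38\log n$, the quantity
in parentheses is $2\sqrt{n\lambda}\,e^{-0.4\lambda}<n^{-0.05}$. A union
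bound over $v$ gives (a).

\medskip\noindent
\emph{Proof of} (b).
Fix distinct $u,v,w$, and condition on $G_0$, $G_1$ and
$G_2[\{u,v,w\}]$, which determine whether $uvw$ is a triangle of $G$.
The set $W_u\cap W_v\cap W_w$ avoids $u,v,w$ and has at least $0.95n$
vertices. Each of these lies in $U_u\cap(U_v\cup U_w)$ with probability
$q^2(2-q)$, independently of the others. By \eqref{tail}, the inequality
in (b) therefore fails with conditional probability $O(e^{-0.9m})$,
where
\[
m=0.95nq^2(2-q).
\]
Since $q^2(2-q)$ increases on $[0,1]$, \eqref{q} gives $m\geq2\log n$.
Also $np^2=O(m)$. So the expected number of ordered triples violating
(b) is
\[
O(n^3p^3e^{-0.9m})=O(n^{3/2}m^{3/2}e^{-0.9m})=o(1).
\]
This proves (b), and with it the lemma. \qed

\section{Proof of Theorem~\ref{main}}\label{PT}

It is enough to show that the probability in question tends to 0 for an
arbitrary $p=p(n)$. Passing to subsequences and using
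Proposition~\ref{small}, we may assume \eqref{range}. By
Lemmas~\ref{L1} and~\ref{L2}, w.h.p.\ each $F\in\cT^\perp(G)$ is the sum
of a cut and a set of edges that lie in no triangles. If $Q$ holds, that
set is empty. Then $\cT^\perp(G)=\cC^\perp(G)$, and so
$\cT(G)=\cC(G)$. \qed

\medskip
Theorem~\ref{threshold} follows, since for $p$ as in that theorem
$\Pr(Q\text{ fails})\leq n^2p\,e^{-(n-2)p^2}=o(1)$.

\section{Coda}\label{Coda}

The argument makes little use of the coefficients, and gives the
following stronger statement, which we have not seen elsewhere. By the
universal coefficient theorem it implies Conjecture~\ref{conj} for $k=1$
and every $\Gamma$.

\begin{thm}\label{integer}
As $n\to\infty$,
$\ \max_p\Pr\bigl(Q\wedge[H_1(X(G),\ZZ)\neq0]\bigr)\to0$.
\end{thm}

\begin{proof}
Again we may assume \eqref{range}. For an abelian group $\Gamma$, a
\emph{cocycle} is an antisymmetric $\Gamma$-valued function $f$ on the
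oriented edges of $G$ that sums to zero around each triangle. It is a
\emph{coboundary} if $f(x,y)=g(y)-g(x)$ for some $g:V\to\Gamma$.
Cocycles modulo coboundaries form the group
$\mathrm{Hom}(H_1(X(G),\ZZ),\Gamma)$ \cite[Sec.~3.1]{Hatcher}. So it
suffices to show that w.h.p., for all $\Gamma$ at once, each cocycle
differs by a coboundary from one that vanishes on every edge lying in a
triangle. Two changes to the proof above are needed.

In Section~\ref{PL1}, regard $P_{xy}=-P_{yx}$ as an oriented path. Then
$h(T)$, defined up to sign, is a vector in $\ZZ^{G_0}$ of Euclidean
length at most 6. Read ``span'' as ``integer span.'' In place of
\eqref{dim} we use the fact that \emph{any set of vectors of length at
most $6$ in $\ZZ^d$ has a subset of size at most $4d$ with the same
integer span.} To see this, start with a maximal linearly independent
subset. The lattice it generates has covolume at most $6^d$ by
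Hadamard's inequality. The full span has the same rank, and covolume at
least 1 because its Gram determinant is a positive integer. So the index
is at most $2^{3d}$, and adding a vector outside the current lattice at
least halves it. (This use of Hadamard's inequality is like those in
\cite{HKP,LP}.)

We may thus take $k\leq4|G_0|$, and again $\E|L|=o(n^2)$. A cocycle $f$,
extended linearly, vanishes on $h(T)$ for each good $T$. So
$f(x,y)=f(P_{xy})=f(P_{ry})-f(P_{rx})$ for $xy\in G\sm L$, and after
subtracting a coboundary we may assume $f$ vanishes on $G\sm L$.

In Section~\ref{PL2}, the events (a), (b) and \eqref{Uv} do not involve
$\Gamma$; assume they hold. For $v\in S$, the function $f(v,\cdot)$ is
constant on each component of $(G\sm L)[U_v]$. One of these components
has more than $|U_v|/2$ vertices, since otherwise (a) would bound all
their sizes by 20, and a union of them of size between 21 and 40 would
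then violate (a). By (a) again, this component misses at most 20
vertices of $U_v$. Subtracting the coboundary of a function supported on
$S$, we may make $f(v,\cdot)$ zero on it, for every $v\in S$. Then
\eqref{twenty} holds for $A_v=\{x\in U_v:f(v,x)\neq0\}$. No triangle
has exactly one edge in the support of $f$, so the three sentences
following \eqref{twenty} apply with this support in the role of $F$.
\end{proof}

\end{document}
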